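\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}
\title{A Lyapunov functional for counterpropagating solitary waves\\ in the FPU lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffman and Wayne proved that two small solitary waves of the Fermi-Pasta-Ulam lattice survive a head-on collision, and that the resulting solutions are stable in $\ell^2$ and asymptotically stable in exponentially weighted spaces. We give a short, self-contained proof. The speeds and phases of the waves are steered by explicit differential equations, chosen so that a weighted energy of the perturbation is dissipated. The dissipation is verified with an exactly solvable Schr\"odinger operator. No decay estimate for the linearized flow is used. The bound on the radiation after the collision improves from $\eps^{7/2-2\eta_0}$ to $\eps^{7/2}$.
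\end{abstract}

\section{Introduction}

In a system which is not integrable there is no algebraic reason for two solitary waves to emerge intact from a collision. A basic model in which to ask whether they do is the Fermi-Pasta-Ulam (FPU) chain
\[
\ddot q_k=V'(q_{k+1}-q_k)-V'(q_k-q_{k-1}),\qquad k\in\Z .
\]
In the variables $r_k=q_{k+1}-q_k$ and $p_k=\dot q_k$ it reads
\begin{equation}\label{FPU}
\dot r_k=p_{k+1}-p_k,\qquad \dot p_k=V'(r_k)-V'(r_{k-1}),
\end{equation}
and it conserves the Hamiltonian $H=\sum_k\big(\frac12p_k^2+V(r_k)\big)$. We take the state $u=(r,p)$ in $\ell^2$.

The recurrence observed in \cite{FPU} led Zabusky and Kruskal \cite{ZK} to the solitons of the Korteweg-de Vries (KdV) equation, which governs long waves of small amplitude in the chain. Friesecke and Pego \cite{FP1,FP234} constructed lattice solitary waves close to these solitons and proved their stability under localized perturbations. Mizumachi \cite{Mi1} extended the stability to $\ell^2$.

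Head-on collisions were treated by Hoffman and Wayne \cite{HW}. For waves of amplitude $\eps^2$ and width $\eps^{-1}$, whose $\ell^2$ norms are of order $\eps^{3/2}$, they found an open set of solutions which differ from a sum of two waves by $\mathcal O(e^{-\eps^{-\eta_1}})$ before the collision and by $\mathcal O(\eps^{7/2-2\eta_0})$ after it. Here $0<\eta_1<\eta_0<1/2$. In this paper we reprove their theorem. We keep their division of time into three periods:
\begin{enumerate}
\item The waves approach from far apart. After reversing time, this is the same as the third period.
\item The waves pass through each other. This is controlled by Gronwall's inequality (Theorem \ref{thm:finite}).
\item The waves recede. This calls for a stability theorem with constants uniform in $\eps$ (Theorem \ref{thm:stab}).
\end{enumerate}

Most of the work in \cite{HW} goes into the third period, and our simplification is there. The earlier argument needs a uniform decay estimate for the linearized flow, which is imported from the Toda lattice through a B\"acklund transformation. It also needs tubular coordinates with symplectic orthogonality conditions, and a splitting of the perturbation into a localized and a nonlocalized part. We replace all of these by one differential inequality, Proposition \ref{prop:main}. It shows that an arbitrary $\ell^2$ perturbation is amplified by at most a fixed factor, rather than by $\eps^{-3/2}$. Consequently no correction terms have to be constructed in the second period either.

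The method is tied to the KdV regime. It says nothing about large waves, and it gives no lower bound for the radiation.

\section{Main Results}

Our hypothesis on the potential is that of \cite{HW}:
\begin{itemize}
\item {\bf H1}\qquad $V\in C^4$,\qquad $V(0)=V'(0)=0$,\qquad $V''(0)=V'''(0)=1$.
\end{itemize}
Since $H$ is comparable to $\|u\|^2$ near zero, small data give global solutions.

It is convenient to interlace the two components of $u$. We set $u_k=r_k$ and $u_{k-1/2}=-p_k$ for $k\in\Z$, and regard $u$ as a scalar sequence indexed by $j\in\frac12\Z$. Sums, inner products and the norm $\|\cdot\|$ refer to this index set unless we say otherwise. Let $\chi$ be the indicator of $\Z$. Let $\cV$ act site by site, as $V$ at integers and as $y\mapsto y^2/2$ at the other sites. Then $H(u)=\sum\cV(u)$, and \eqref{FPU} becomes
\begin{equation}\label{half}
\dot u=-\nabla\cV'(u),\qquad (\nabla f)_j:=f_{j+1/2}-f_{j-1/2}.
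\end{equation}
The operator $\nabla$ is skew. Equation \eqref{half} is invariant under the reflection $u_j(t)\mapsto(-1)^{2j}u_{-j}(t)$ and the time reversal $u_j(t)\mapsto(-1)^{2j}u_j(-t)$.

Put $Q(x)=\sech^2(x/2)$. Friesecke and Pego \cite[Theorem 1.1]{FP1} showed that for $c=1+h^2/24$ and small $h>0$ there is a solitary wave $r_k(t)=r_c(k-ct)$, with $r_c$ even and $\|h^{-2}r_c(\cdot/h)-Q/4\|_{H^1}\le Ch^2$. We write $u_{c,\tau}$ for this wave centered at $\tau$, so that
\begin{equation}\label{wave}
c\,\partial_\tau u_{c,\tau}=-\nabla\cV'(u_{c,\tau}).
\end{equation}
Left-moving waves are given by $(u_{-c,\tau})_j=(-1)^{2j}(u_{c,\tau})_j$. The reflection takes $u_{c,\tau}$ to $u_{-c,-\tau}$.

Fix $\beta_+,\beta_->0$, and fix $a_0>0$ with $2a_0<\sqrt{\beta_\pm}$. For $\alpha\in\{+,-\}$ let
\[
\eps_\alpha=\sqrt{\beta_\alpha}\,\eps,\qquad c_\alpha^*=\alpha\Big(1+\frac{\eps_\alpha^2}{24}\Big),\qquad a=a_0\eps,\qquad \mu=\min\Big\{1,\frac{\sqrt{\beta_+}}8,\frac{\sqrt{\beta_-}}8\Big\}.
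\]
Thus $a$ is an arbitrary fixed fraction, less than one half, of the slower of the two decay rates of the waves. The space $\ell^2_{\pm a}$ consists of the sequences with $\sum e^{\pm2aj}u_j^2<\infty$. The flow preserves $\ell^2_a\cap\ell^2_{-a}$ in both time directions, because $|\cV'(u)|\le C|u|$ along a bounded solution. Given a solution $u$ and functions $c_\alpha(t)$, $\tau_\alpha(t)$, we write
\begin{gather*}
u_\alpha=u_{c_\alpha,\tau_\alpha},\qquad \bar u=u_++u_-,\qquad v=u-\bar u,\qquad d=\tau_+-\tau_-,\\
\|v\|_\alpha^2=\sum_j e^{2a\alpha(j-\tau_\alpha)}v_j^2 .
\end{gather*}
The weight which looks ahead of the waves as $t\to\pm\infty$ is
\[
\Omega_j(t)=\begin{cases}e^{2a(j-\tau_+(t))}+e^{-2a(j-\tau_-(t))},&t\ge0,\\ e^{-2a(j-\tau_+(t))}+e^{2a(j-\tau_-(t))},&t<0.\end{cases}
\]
Interlacing changes such weights by a factor of at most $e^a$, which is immaterial.

Throughout, $C$ and $\gamma$ denote positive constants which may change from line to line, and $X\lesssim Y$ means $X\le CY$. They may depend on $V$, $\beta_\pm$, $a_0$ and $\eta$, but never on $\eps$.

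\begin{thm}\label{thm:collision}
Assume (H1) and let $0<\eta<2$. For all sufficiently small $\eps>0$ there is a nonempty open set $U\subset\ell^2$ with the following property. If $u(0)=u_0\in U$, there are $C^\infty$ functions $c_\pm,\tau_\pm:\R\to\R$ with $|c_\alpha-c_\alpha^*|\le C\eps^4$ such that
\begin{equation}\label{main1}
\|v(t)\|\le Ce^{-\eps^{-\eta}}\quad(t<0),\qquad\qquad \|v(t)\|\le C\eps^{7/2}\quad(t\ge0),
\end{equation}
and
\begin{equation}\label{main2}
\lim_{t\to\pm\infty}\sum_j\min\{1,\Omega_j(t)\}\,v_j(t)^2=0 .
\end{equation}
The functions $c_\alpha$ and $\dot\tau_\alpha$ have limits as $t\to\pm\infty$, and $\dot\tau_\alpha-c_\alpha\to0$. If moreover $u_0\in\ell^2_a\cap\ell^2_{-a}$, then
\begin{equation}\label{main3}
\sum_j\Omega_j(t)\,v_j(t)^2\le C(u_0)\,e^{-\gamma\eps^3|t|}\qquad(t\in\R).
\end{equation}
There is a nonempty set $U_0\subset U\cap\ell^2_a\cap\ell^2_{-a}$, open in $\ell^2_a\cap\ell^2_{-a}$, on which $C(u_0)\le C$.
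\end{thm}

With $\eta=\eta_1$ this gives Theorem 2.1 of \cite{HW} for every $\eta_0$. One point of that statement needs interpretation. The limit \eqref{main2} is printed there with $\Omega$ in place of $\min\{1,\Omega\}$. That sum is infinite at all times if $u_0\notin\ell^2_a\cap\ell^2_{-a}$, and every nonempty open subset of $\ell^2$ contains such data. Whenever the sum is finite, \eqref{main3} shows that it does tend to zero, and \eqref{main2} covers all of $U$.

Theorem \ref{thm:collision} is assembled from the next two results. In both we assume (H1), take $\eps$ sufficiently small, and consider a solution with
\begin{equation}\label{data}
u(0)=u_{c_+^*,\tau_+^*}+u_{c_-^*,\tau_-^*}+v_0,\qquad \|v_0\|\le\eps^{5/2}.
\end{equation}

\begin{thm}\label{thm:stab}
Let $\eta>0$, suppose that $\tau_+^*-\tau_-^*\ge\eps^{-1-\eta}$, and put $\delta=\|v_0\|+e^{-\mu\eps(\tau_+^*-\tau_-^*)}$. Then there are $C^1$ functions $c_\alpha,\tau_\alpha$ on $[0,\infty)$, starting at $c_\alpha^*,\tau_\alpha^*$, such that
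\begin{equation}\label{stab1}
\|v(t)\|\le C\delta,\qquad |c_\alpha(t)-c_\alpha^*|\le C\eps^{1/2}\delta .
\end{equation}
As $t\to\infty$, $c_\alpha$ converges, $\dot\tau_\alpha-c_\alpha\to0$, and $\sum\min\{1,\Omega\}v^2\to0$. If $v_0\in\ell^2_a\cap\ell^2_{-a}$, then
\begin{equation}\label{stab2}
\|v(t)\|_+^2+\|v(t)\|_-^2\le C\big(\|v_0\|_+^2+\|v_0\|_-^2+\delta^2\big)e^{-\gamma\eps^3t}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:finite}
Let $\tau_\pm^*$ be arbitrary, and take $c_\alpha=c_\alpha^*$ and $\tau_\alpha=\tau_\alpha^*+c_\alpha^*t$. Then
\[
\|v(t)\|\le C\big(\|v_0\|+\eps^{7/2}\big),\qquad 0\le t\le\eps^{-3}.
\]
If $v_0\in\ell^2_a\cap\ell^2_{-a}$, the same bound holds with $\|\cdot\|_\alpha$ on both sides.
\end{thm}

Both proofs use two lemmas. The first describes the waves and is proved in the appendix. Let $\Lambda=Q+\frac12xQ'$.

\begin{lemma}\label{lem:profile}
Fix $b'\in(0,1)$, and write $c=1+\beta h^2/24$ and $x=h(j-\tau)$. For $(h,\beta)$ near $(0,1)$, $(u_{c,\tau})_j$ is a $C^1$ function of $(c,\tau)$. As $(h,\beta)\to(0,1)$,
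\[
\big|4h^{-2}u_{c,\tau}-Q(x)\big|+\big|4h^{-3}\partial_\tau u_{c,\tau}+Q'(x)\big|+\big|\tfrac16\partial_cu_{c,\tau}-\Lambda(x)\big|=o(1)\,e^{-b'|x|}
\]
uniformly in $j$ and $\tau$. The energy $H(u_{c,\tau})$ is independent of $\tau$, and $\partial_cH(u_{c,\tau})=6h(1+o(1))$.
\end{lemma}

Lemma \ref{lem:coercive} below, which concerns only explicit functions on the line, will supply a number $b<1$ such that
\[
\lambda_\alpha:=2a/\eps_\alpha<b\qquad(\alpha=\pm).
\]
We apply Lemma \ref{lem:profile} with $b'=(1+b)/2$ and $h=\eps_\alpha$, and we set
\[
x_\alpha=\alpha\eps_\alpha(j-\tau_\alpha),\qquad E_\alpha=e^{-b'|x_\alpha|},\qquad \iota=e^{-\mu\eps|d|}.
\]
We shall always work on time intervals where
\begin{equation}\label{boot}
\|v\|\le\eps^{9/4},\qquad |c_\alpha-c_\alpha^*|\le\eps^{9/4},\qquad|\dot\tau_\alpha-c_\alpha|\le\eps^{9/4}.
\end{equation}
There $|u_\alpha|\lesssim\eps^2E_\alpha$, $|\partial_\tau u_\alpha|\lesssim\eps^3E_\alpha$ and $|\partial_cu_\alpha|\lesssim E_\alpha$. Define
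\begin{align*}
e&=\cV(u)-\cV(\bar u)-\cV'(\bar u)v, & f&=\cV'(u)-\cV'(\bar u),\\
n&=f-\cV''(\bar u)v, & I&=\cV'(\bar u)-\cV'(u_+)-\cV'(u_-),\\
m_\alpha&=(\dot\tau_\alpha-c_\alpha)\partial_\tau u_\alpha+\dot c_\alpha\partial_cu_\alpha, & m&=m_++m_- .
\end{align*}
By \eqref{half} and \eqref{wave},
\begin{equation}\label{veq}
\dot u_\alpha=c_\alpha\partial_\tau u_\alpha+m_\alpha,\qquad \dot v=-\nabla f-\nabla I-m .
\end{equation}
Taylor's theorem gives, uniformly in $j$ as $\eps\to0$,
\begin{equation}\label{taylor}
f=(1+o(1))v,\qquad e=\tfrac12\big(1-\chi\bar u+o(\eps^2)\big)f^2,\qquad n=\tfrac12\chi(1+o(1))f^2 .
\end{equation}
The interaction $I$ vanishes off $\Z$. On $\Z$ it is a function of $(u_+,u_-)$ whose partial derivatives are $\mathcal O(u_-)$ and $\mathcal O(u_+)$, while $u_\alpha$ changes by $\mathcal O(\eps^3E_\alpha)$ between consecutive integers. This gives the first of the bounds
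\begin{equation}\label{inter}
|\nabla I|\lesssim\eps^5E_+E_-,\qquad \sum E_+E_-\lesssim\eps^{-1}\iota^2 .
\end{equation}
The second holds because $E_+E_-\le\exp\big(-2\mu\eps(|d|+|j-\tau_+|)\big)$.

The second lemma is the local energy balance. Call $\vartheta$ a \emph{logistic weight of rate} $\lambda\in(0,1]$ if
\[
\vartheta(x)=\frac1{\rho+Ae^{-\lambda x}}\qquad\text{with }\rho\ge0,\ A>0 .
\]
Exponentials are included, and $0<\vartheta'\le\vartheta$.

\begin{lemma}\label{lem:energy}
Assume \eqref{boot}. For a weight $\Theta_j(t)$,
\begin{equation}\label{identity}
\frac d{dt}\la\Theta,e\ra=\cT(\Theta)+\la\Theta,s\ra,
\end{equation}
where
\[
\cT(\Theta)=\la\dot\Theta,e\ra+\sum_j(\Theta_{j+1/2}-\Theta_j)f_jf_{j+1/2},\qquad s=n\dot{\bar u}-fm-f\nabla I .
\]
Let $\vartheta$ be a logistic weight of rate $\lambda$, and put $h=\eps_+$ and $z=\vartheta'(x_+)^{1/2}f$. Then
\begin{equation}\label{fine}
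\cT(\vartheta(x_+))\le-\frac h4\sum_j(z_{j+1/2}-z_j)^2-\frac h2\sum\Big[\frac{h^2}{24}\Big(1-\frac{\lambda^2}4\Big)-\chi\bar u-o(h^2)\Big]z^2 .
\end{equation}
For either $\alpha$, and with constants independent of $\vartheta$,
\begin{equation}\label{crude}
\cT(\vartheta(x_\alpha))\le\eps^3\sum\vartheta'(x_\alpha)\big(C(E_++E_-)-\gamma\big)v^2 .
\end{equation}
\end{lemma}

We use only bounded weights and, when $u(0)\in\ell^2_a\cap\ell^2_{-a}$, the weights $e^{\lambda_\alpha x_\alpha}=e^{2a\alpha(j-\tau_\alpha)}$. In these cases all sums converge and may be differentiated term by term.

\begin{proof}
We have $\dot e=f\dot v+n\dot{\bar u}$ and $-(f\nabla f)_j=f_{j-1/2}f_j-f_jf_{j+1/2}$. So \eqref{identity} follows from \eqref{veq} and a summation by parts.

A logistic weight satisfies the identity
\[
\vartheta(y)-\vartheta(x)=\frac2\lambda\sinh\frac{\lambda(y-x)}2\,\sqrt{\vartheta'(x)\vartheta'(y)} .
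\]
Hence the second term of $\cT(\vartheta(x_+))$ equals
\[
\frac2\lambda\sinh\frac{\lambda h}4\,\sum_jz_jz_{j+1/2}=\frac h2\Big(1+\frac{\lambda^2h^2}{96}+\mathcal O(h^4)\Big)\Big(\sum_jz_j^2-\frac12\sum_j(z_{j+1/2}-z_j)^2\Big).
\]
By \eqref{boot} and \eqref{taylor}, the first term is
\[
-h\dot\tau_+\sum\vartheta'(x_+)e=-\frac h2\sum\Big(1+\frac{h^2}{24}-\chi\bar u+o(h^2)\Big)z^2 .
\]
Adding the two gives \eqref{fine}. Dropping the squared differences gives \eqref{crude} for $\alpha=+$, and the reflection gives it for $\alpha=-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Here $m=0$. Let $\Theta=1$ or $\Theta=e^{\lambda_\alpha x_\alpha}$, and let $G=\la\Theta,e\ra$. Since $\Theta E_\alpha\le1$, \eqref{inter} gives $\sum\Theta|\nabla I|^2\lesssim\eps^9\iota^2$. Also $|\dot{\bar u}|\lesssim\eps^3$. As long as $\|v\|\le\eps^{9/4}$, Lemma \ref{lem:energy} therefore yields
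\[
\dot G\le C\eps^3G+C\eps^{9/2}\iota\,G^{1/2}.
\]
Because $\dot d\ge2$, we have $\int\iota\,dt\lesssim\eps^{-1}$. Gronwall's inequality gives $G(t)^{1/2}\lesssim G(0)^{1/2}+\eps^{7/2}$ for $t\le\eps^{-3}$. The case $\Theta=1$ shows that $\|v\|\lesssim\eps^{5/2}$, so the restriction $\|v\|\le\eps^{9/4}$ is never violated.
\end{proof}

Granting Theorem \ref{thm:stab}, we can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:collision}]
Let $L=\mu^{-1}\eps^{-1-\eta}$ and $\tau_\pm^*=\mp L$. Let $U$ be the set of data of the form \eqref{data} with $\|v_0\|<e^{-\eps^{-\eta}}$. Put $M^2=\|v_0\|_+^2+\|v_0\|_-^2$, and let $U_0$ be the part of $U$ where $M<1$.

Time reversal turns the two waves into receding ones at distance $2L$. Theorem \ref{thm:stab}, with $\beta_+$ and $\beta_-$ exchanged, applies to the reversed solution with $\delta\le2e^{-\eps^{-\eta}}$. The initial weighted norms in \eqref{stab2} are at most $M$. This gives the assertions for $t<0$, with $C(u_0)=C(1+M^2)$.

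On $[0,2L]\subset[0,\eps^{-3}]$ we use Theorem \ref{thm:finite}. It gives $\|v\|\lesssim\eps^{7/2}$ and $\|v\|_\pm\lesssim1+M$. At $t=2L$ we have $d\ge2L$, so from then on Theorem \ref{thm:stab} applies with $\delta\lesssim\eps^{7/2}$. This gives the assertions for $t\ge0$.

The parameters so obtained are continuous, and they are $C^1$ except at $t=0$ and $t=2L$. By mollifying with a partition of unity, we may replace them by $C^\infty$ functions which differ from them by at most $\theta e^{-|t|}$, and whose derivatives differ from theirs by $o(1)$ as $|t|\to\infty$. This changes $\Omega$ by a bounded factor. It changes $v$ by at most $C_\eps\theta e^{-|t|}$, both in $\ell^2$ and in the norm with weight $\Omega$. Taking $\theta$ small, depending on $\eps$, preserves every assertion.
\end{proof}

It remains to prove Theorem \ref{thm:stab}. We first recall the earlier approaches and indicate what we take from them.

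Pego and Weinstein \cite{PW} proved the asymptotic stability of KdV solitons from the decay of the linearized flow in an exponentially weighted space. The lattice results we know of all follow this route. The linear estimate is obtained in \cite{FP234} by Floquet theory and comparison with KdV. In \cite{HW} and its simplification \cite{HW2} it is obtained by comparison with the Toda lattice, for which it was proved in \cite{MP}. Mizumachi \cite{Mi2} proved uniform $\ell^2$ stability of copropagating waves by way of a B\"acklund transformation for KdV.

Martel and Merle \cite{MM} treated generalized KdV solitons differently, by a virial estimate around the soliton. On the lattice, Mizumachi \cite{Mi1} proved a virial estimate around the zero solution, which is the model for \eqref{crude}. The absence of such an estimate around the wave is remarked on in \cite{HW}, and Proposition \ref{prop:main} supplies one. Our control of the speeds through the energy of each wave is in the spirit of \cite{FP234,Mi1,Mi2}.

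Finally, we borrow a device from the method of $a$-contraction with shifts, developed for viscous shocks by Kang and Vasseur \cite{KV}. See \cite{KVW} for the form used here, and \cite{CEKS} for KdV--Burgers shocks. One uses a weighted relative energy, and defines the shift by a differential equation which contributes a negative square to the derivative of that energy. We treat both the phase and the speed in this way. The role of viscosity is played by the squared differences in \eqref{fine}.

The particular weight, and the reduction of the resulting quadratic form to a solvable operator, are to our knowledge new.

\section{Coordinates Near Two Receding Waves}

\subsection{An Inequality in the KdV Limit}

The weight $1+e^x$ will lead to a Rosen--Morse operator \cite{RM}. We analyze it by the classical factorization method \cite{IH}.

\begin{lemma}\label{lem:RM}
Let $g_1=\sech y\,\tanh y$ and $g_2=\sech y\,(1-y\tanh y)$. If $Z\in H^1(\R)$ is orthogonal in $L^2$ to $g_1$ and $g_2$, then
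\[
\int Z_y^2+(9-12\sech^2y-8\tanh y)Z^2\,dy\ \ge\ \frac1{36}\int Z^2\,dy .
\]
\end{lemma}

\begin{proof}
Write $S=\sech^2y$ and $T=\tanh y$, and let $A=\partial_y+3T-\frac43$ and $A_1=\partial_y+2T-2$. Multiplying out gives
\[
-\partial_y^2+9-12S-8T=A^*A-\tfrac{16}9,\qquad AA^*=A_1^*A_1+\tfrac{25}9 .
\]
The kernel of $A$ is spanned by $\varphi=e^{4y/3}\sech^3y$, and $A^*A$ has the same nonzero spectrum as $AA^*$. So $A^*A\ge\frac{25}9$ on the orthogonal complement of $\varphi$. The left side of the desired inequality is therefore at least
\[
\|Z\|^2-\frac{25}9\,\frac{\la Z,\varphi\ra^2}{\|\varphi\|^2},
\]
with norms and products in $L^2(dy)$. Since $1-\frac{25}9\cdot\frac7{20}=\frac1{36}$, it suffices to show that the projection of $\varphi$ onto the span of $g_1$ and $g_2$ carries at least $\frac{13}{20}$ of $\|\varphi\|^2$.

Let $J_k(\nu)=\int e^{\nu y}S^k\,dy$. The standard formula for $J_1$ and the identity $(S^k)''=4k^2S^k-2k(2k+1)S^{k+1}$ give
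\[
J_1(\nu)=\frac{\pi\nu}{\sin(\pi\nu/2)},\qquad J_2(\nu)=\frac{4-\nu^2}6J_1(\nu),\qquad J_3(\nu)=\frac{16-\nu^2}{20}J_2(\nu).
\]
By analytic continuation the resulting formula for $J_k$ is valid for $|\nu|<2k$. In particular
\[
J:=J_2(\tfrac43)=\frac{80\pi}{81\sqrt3},\qquad \frac{J_2'(\frac43)}{J}=\frac\pi{2\sqrt3}-\frac9{20},\qquad\|\varphi\|^2=J_3(\tfrac83)=\frac{896\pi}{729\sqrt3}.
\]
An integration by parts shows that $\int e^{\nu y}S^2T\,dy=\nu J_2(\nu)/4$. This and its derivative in $\nu$ give
\[
\la\varphi,g_1\ra=\frac J3,\qquad \la\varphi,g_2\ra=J-\frac J4-\frac13J_2'(\tfrac43)=\Big(\frac9{10}-\frac\pi{6\sqrt3}\Big)J .
\]
The functions $g_1$ and $g_2$ are orthogonal by parity. Moreover $\|g_1\|^2=\frac23$, and, since $\int S=2\int yTS$,
\[
\|g_2\|^2=\int y^2(S-S^2)\,dy=J_1''(0)-J_2''(0)=\frac23+\frac{\pi^2}{18}.
\]
The fraction in question is thus
\[
\frac{50\pi}{63\sqrt3}\left[\frac16+\frac{\big(\frac9{10}-\frac\pi{6\sqrt3}\big)^2}{\frac23+\frac{\pi^2}{18}}\right]>1.43\,(0.166+0.29)>\frac{13}{20}.\qedhere
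\]
\end{proof}

For $\ell^2$ perturbations we need a bounded weight, with a rate slightly below the decay rate of the wave. Given $b\in(0,1]$ and $\rho\ge0$, let
\begin{gather*}
\omega(x)=\frac1{\rho+e^{-bx}},\qquad\psi=1+\omega,\\
W=\frac{3Q'\psi}{\psi'}-3Q,\qquad G_1=\frac{\psi Q'}{\sqrt{\psi'}},\qquad G_2=\frac{\psi\Lambda}{\sqrt{\psi'}} .
\end{gather*}

\begin{lemma}\label{lem:coercive}
There are $b<1$, as close to $1$ as we please, and $\rho,K,\gamma>0$ such that for all $Z\in H^1(\R)$,
\[
B(Z):=\int3Z_x^2+\Big(1-\frac{b^2}4+W\Big)Z^2\,dx+K\sum_{i=1,2}\Big(\int G_iZ\,dx\Big)^2\ \ge\ \gamma\|Z\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
We have
\[
\frac\psi{\psi'}=\frac{(1+\rho+e^{-bx})(1+\rho e^{bx})}b,\qquad\frac\psi{\sqrt{\psi'}}=\frac{(1+\rho+e^{-bx})e^{bx/2}}{\sqrt b}.
\]
Mark the case $(b,\rho)=(1,0)$ with a bar, and put $y=x/2$. Then $Q=S$ and $Q'=-ST$, so
\[
\tfrac34+\bar W=\tfrac34(9-12S-8T),\qquad \bar G_1=-2g_1,\qquad\bar G_2=2g_2 .
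\]
By Lemma \ref{lem:RM}, $\int3Z_x^2+(\frac34+\bar W)Z^2>0$ for every nonzero $Z$ orthogonal to $\bar G_1$ and $\bar G_2$.

Now let $(b,\rho)\to(1,0)$ with $b<1$ and $\rho>0$. Then $G_i\to\bar G_i$ in $L^2$ by dominated convergence, and $W\to\bar W$ locally uniformly. Since $Q'\ge0$ for $x\le0$, the negative part of $W$ satisfies $W^-\le C(e^{-|x|}+\rho)$. Hence $W^-\to\bar W^-$ uniformly, and $\bar W^-$ vanishes at infinity.

If the lemma failed, there would be a sequence along which $(b,\rho,K)\to(1,0,\infty)$, and functions $Z_k$ with $\int3(Z_k')^2+(1-b^2/4)Z_k^2=1$, such that
\[
1+\int W^+Z_k^2+K\sum_i\Big(\int G_iZ_k\Big)^2\le\int W^-Z_k^2+o(1).
\]
Along a subsequence, $Z_k\to Z$ weakly in $H^1$ and locally uniformly. The right side tends to $\int\bar W^-Z^2$. It follows that $Z\ne0$ and that $Z$ is orthogonal to both $\bar G_i$. Weak lower semicontinuity and Fatou's lemma give $\int3Z_x^2+(\frac34+\bar W)Z^2\le0$, a contradiction.
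\end{proof}

We fix such $b$, $\rho$ and $K$, with $b>\lambda_\pm$. Then $\psi$ is bounded and $\psi'$ is comparable to $e^{-b|x|}$. Also $W$ and $W'$ are bounded, and $G_i\in H^1$.

\subsection{The Modulation Equations}

Let $\sigma(x)=1/(1+e^{-b(x+R)})$, where $R$ is a large constant to be fixed in Proposition \ref{prop:main}. Until then, constants are independent of $R$. The Lyapunov functional is
\[
F=\la\Psi,e\ra,\qquad\Psi=(\omega+\sigma)(x_+)+(\omega+\sigma)(x_-).
\]
Near either wave $\Psi$ is close to $\psi(x_\alpha)$, and in the region between the waves it tends to zero. We measure the perturbation near the waves by
\[
N_\alpha^2=\sum\psi'(x_\alpha)v^2,\qquad N^2=N_+^2+N_-^2 .
\]
Normalize the tangent vectors as $\zeta_{1,\alpha}=4\eps_\alpha^{-3}\partial_\tau u_\alpha$ and $\zeta_{2,\alpha}=\frac16\partial_cu_\alpha$. We \emph{define} the parameters by
\begin{equation}\label{mod}
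\dot\tau_\alpha=c_\alpha+4K\eps_\alpha\la\Psi f,\zeta_{1,\alpha}\ra,\qquad\dot c_\alpha=\tfrac16K\eps_\alpha^4\la\Psi f,\zeta_{2,\alpha}\ra,
\end{equation}
with initial values $\tau_\alpha^*$ and $c_\alpha^*$. Then $m_\alpha=K\eps_\alpha^4\sum_i\la\Psi f,\zeta_{i,\alpha}\ra\zeta_{i,\alpha}$, so that
\begin{equation}\label{square}
-\la\Psi,fm\ra=-K\sum_{i,\alpha}\eps_\alpha^4\la\Psi f,\zeta_{i,\alpha}\ra^2 .
\end{equation}

For a given solution $u$, the right side of \eqref{mod} is continuous in $(t,c_\pm,\tau_\pm)$. By Peano's theorem there is a maximal solution in the open region where $\|v\|<\eps^{9/4}$ and $|c_\alpha-c_\alpha^*|<\eps^{9/4}$. We fix one, on $[0,t_*)$; uniqueness is not needed. All estimates below are made on this interval, under the hypotheses of Theorem \ref{thm:stab}.

By the Cauchy--Schwarz inequality and \eqref{inter},
\begin{equation}\label{CS}
\sum E_\alpha v^2\lesssim N_\alpha^2,\qquad\sum E_\alpha|v|\lesssim\eps^{-1/2}N_\alpha,\qquad\sum E_+E_-|v|\lesssim\eps^{-1/2}\iota N .
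\end{equation}
Since $|\zeta_{i,\alpha}|\lesssim E_\alpha$, it follows that
\begin{equation}\label{modsize}
|\dot\tau_\alpha-c_\alpha|\lesssim\eps^{1/2}N_\alpha,\qquad|m_\alpha|\lesssim\eps^{7/2}N_\alpha E_\alpha .
\end{equation}
In particular \eqref{boot} holds, $m_\alpha=o(\eps^3)E_\alpha$, and $d(t)\ge d(0)+t$. The source term in \eqref{identity} obeys
\begin{equation}\label{source}
|s|\lesssim\eps^3(E_++E_-)v^2+\eps^{7/2}N(E_++E_-)|v|+\eps^5E_+E_-|v| ,
\end{equation}
and hence, by \eqref{CS},
\begin{equation}\label{D}
\sum|s|\lesssim D:=\eps^3N^2+\eps^6\iota^2 .
\end{equation}

\section{Stability and the Proof of Theorem \ref{thm:stab}}

\begin{prop}\label{prop:main}
There is a constant $R$ such that, for all sufficiently small $\eps$,
\[
\dot F\le-\gamma\eps^3N^2+C\eps^6\iota^2 .
\]
\end{prop}

\begin{proof}
In this proof $o(1)$ denotes a quantity which can be made arbitrarily small, uniformly in $j$ and $t$, by choosing first $R$ large and then $\eps$ small. We claim that
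\begin{equation}\label{sep}
(1-\sigma(x_\alpha))E_\alpha=o(1)\psi'(x_\alpha),\qquad(\omega+\sigma)(x_{-\alpha})E_\alpha=o(1)\psi'(x_\alpha).
\end{equation}
Indeed, $E_\alpha/\psi'(x_\alpha)\lesssim e^{-(b'-b)|x_\alpha|}$ is bounded, and it is small when $|x_\alpha|$ is large. For the first claim, either $x_\alpha\le-R/2$ or $1-\sigma(x_\alpha)\le e^{-bR/2}$. For the second, the relation $x_+/\eps_++x_-/\eps_-=-d$ shows that at each site one of $x_\pm$ is at most $-\mu\eps^{-\eta}$. This proves \eqref{sep}. As a consequence,
\begin{equation}\label{sep2}
(\Psi-\psi(x_\alpha))E_\alpha=o(1)\psi'(x_\alpha).
\end{equation}

By \eqref{identity} and \eqref{square},
\[
\dot F=P_++P_-+\sum_\alpha\cT(\sigma(x_\alpha))-\la\Psi,f\nabla I\ra,
\]
where
\[
P_\alpha=\cT(\omega(x_\alpha))+\la\Psi,n\dot u_\alpha\ra-K\eps_\alpha^4\sum_i\la\Psi f,\zeta_{i,\alpha}\ra^2 .
\]
Since $\sigma'\le\min\{\sigma,1-\sigma\}$, \eqref{crude} and \eqref{sep} give $\cT(\sigma(x_\alpha))\le o(\eps^3)N^2$. By \eqref{inter} and \eqref{CS}, $|\la\Psi,f\nabla I\ra|\lesssim\eps^{9/2}\iota N$, which Young's inequality absorbs into the right side of the proposition. The reflection exchanges $P_+$ and $P_-$, so it remains to prove
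\begin{equation}\label{goal}
P_+\le-\gamma\eps^3N_+^2+o(\eps^3)N^2 .
\end{equation}

Put $h=\eps_+$ and $z=\psi'(x_+)^{1/2}f$, and evaluate all functions of $x$ at $x_+$. We apply \eqref{fine} with $\vartheta=\omega$, noting that $\omega'=\psi'$. In the term involving $\bar u$, the wave $u_-$ contributes $o(\eps^3)N_-^2$, by \eqref{sep} and $\omega'\le\omega$. The wave $u_+$ contributes $\frac{h^3}8\sum\chi Qz^2+o(\eps^3)N_+^2$, by Lemma \ref{lem:profile}. Next, $\dot u_+=-\frac14h^3Q'+o(h^3)E_+$. So \eqref{taylor} and \eqref{sep2} give
\[
\la\Psi,n\dot u_+\ra=-\frac{h^3}8\sum\chi\,\frac{Q'\psi}{\psi'}\,z^2+o(\eps^3)N_+^2 .
\]
In the same way, Lemma \ref{lem:profile}, \eqref{sep2} and the Cauchy--Schwarz inequality give
\[
\la\Psi f,\zeta_{i,+}\ra=(-1)^i\sum G_iz+o(\eps^{-1/2})N_+ ,
\]
where the sum on the right is $\mathcal O(\eps^{-1/2}N_+)$. Collecting these terms,
\begin{align*}
P_+\le{}&-\frac h4\sum_j(z_{j+1/2}-z_j)^2-\frac{h^3}{48}\Big(1-\frac{b^2}4\Big)\sum z^2-\frac{h^3}{24}\sum\chi Wz^2\\
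&-Kh^4\sum_i\Big(\sum G_iz\Big)^2+o(\eps^3)N^2 .
\end{align*}

Let $Z\in H^1(\R)$ be the piecewise linear function which takes the value $z_j$ at the point $h(j-\tau_+)$. These points have spacing $h/2$, so
\[
\sum_j(z_{j+1/2}-z_j)^2=\frac h2\int Z_x^2 .
\]
For $g\in W^{1,1}(\R)$, any Riemann sum of mesh $h$ differs from $\int g$ by at most $h\int|g'|$. We apply this to $Z^2$, $WZ^2$ and $G_iZ$, separately on $\Z$ and on $\Z+\frac12$. The result is
\begin{align*}
P_+\le{}&-\frac{h^2}{24}\Big[\int3Z_x^2+\Big(1-\frac{b^2}4+W\Big)Z^2+96K\sum_i\Big(\int G_iZ\Big)^2\Big]\\
&+Ch^3\|Z\|_{H^1}^2+o(\eps^3)N^2 .
\end{align*}
The bracket is at least $B(Z)\ge\gamma\|Z\|_{H^1}^2$, by Lemma \ref{lem:coercive}. Since $hN_+^2\lesssim\|Z\|_{H^1}^2$, this proves \eqref{goal}.
\end{proof}

From now on $R$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\emph{Step 1: the bounds \eqref{stab1}.} We have $F\ge0$, $F(0)\lesssim\|v_0\|^2$ and $\iota(t)\le\delta e^{-\mu\eps t}$. Integrating Proposition \ref{prop:main} gives
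\begin{equation}\label{intD}
\int_0^{t_*}D\,dt\lesssim\delta^2 .
\end{equation}
By \eqref{identity} with $\Theta=1$ and \eqref{D}, $|\frac d{dt}\sum e|\lesssim D$. Hence $\|v\|\lesssim\delta$.

To control the speeds, let $\cE_\alpha=H(u_\alpha)+\la\cV'(u_\alpha),v\ra$. From \eqref{wave}, \eqref{veq} and the skewness of $\nabla$,
\[
\dot\cE_\alpha=c_\alpha\la\partial_\tau u_\alpha,\cV''(u_\alpha)v-f\ra+\la m_\alpha,\cV''(u_\alpha)v\ra-\la\cV'(u_\alpha),\nabla I+m_{-\alpha}\ra .
\]
Here $|\cV''(u_\alpha)v-f|\lesssim v^2+\eps^2E_{-\alpha}|v|$. So \eqref{inter}, \eqref{CS} and \eqref{modsize} give
\begin{equation}\label{Edot}
|\dot\cE_\alpha|\lesssim\eps^3N^2+\eps^{9/2}\iota N+\eps^6\iota^2\lesssim D,\qquad|\cE_\alpha-H(u_\alpha)|\lesssim\eps^{3/2}N .
\end{equation}
Thus $H(u_\alpha)$ varies by $\mathcal O(\eps^{3/2}\delta+\delta^2)$. Since $|\partial_cH|$ is comparable to $\eps$ and $\delta\le2\eps^{5/2}$, we obtain $|c_\alpha-c_\alpha^*|\lesssim\eps^{1/2}\delta$. These bounds keep the solution of \eqref{mod} away from the boundary of the region in which it was constructed, and $\dot\tau_\alpha$ is bounded. Therefore $t_*=\infty$.

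\medskip
\emph{Step 2: the limits.} The function $N^2$ is integrable by \eqref{intD}. Its derivative is bounded, because $\|\dot v\|$, $\dot\tau_\alpha$ and $\psi''$ are bounded. So $N\to0$. By \eqref{modsize}, $\dot\tau_\alpha-c_\alpha\to0$. By \eqref{Edot}, $\cE_\alpha$ converges, hence so does $H(u_\alpha)$, and hence so does $c_\alpha$.

For $\ell>0$ let $\Theta_\ell=1/(1+e^{\ell-x_\alpha})$. By \eqref{identity}, \eqref{crude} and \eqref{D}, $\frac d{dt}\la\Theta_\ell,e\ra\le CD$ with $C$ independent of $\ell$. Considering the regions $x_\alpha>\ell$, $|x_\alpha|\le\ell$ and $x_\alpha<-\ell$ in turn, we see that
\[
\min\{1,e^{\lambda_\alpha x_\alpha}\}\le2\Theta_\ell+C_\ell\,\psi'(x_\alpha)+e^{-\lambda_\alpha\ell}.
\]
Consequently, for any $t_0\ge0$,
\[
\limsup_{t\to\infty}\sum\min\{1,e^{\lambda_\alpha x_\alpha}\}v^2\lesssim\la\Theta_\ell,e\ra\big|_{t=t_0}+\int_{t_0}^\infty D\,dt+e^{-\lambda_\alpha\ell}.
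\]
Letting $\ell\to\infty$ and then $t_0\to\infty$, and summing over $\alpha$, proves that $\sum\min\{1,\Omega\}v^2\to0$.

\medskip
\emph{Step 3: exponential decay.} Suppose that $v_0\in\ell^2_a\cap\ell^2_{-a}$. Let $\Theta=e^{\lambda_\alpha x_\alpha}$ and $Y_\alpha=\la\Theta,e\ra$, which is comparable to $\|v\|_\alpha^2$. Since $d\ge0$, we have $\Theta\le e^{2a|j-\tau_\pm|}$, and so $\Theta E_\pm\le1$ for both signs. This has three consequences:
\[
\sum\Theta E_\pm^2\lesssim\eps^{-1},\qquad\sum\Theta E_+^2E_-^2\lesssim\eps^{-1}\iota^2,\qquad\Theta E_\pm\le\theta\,\Theta+C_\theta\,\psi'(x_\pm)\quad(\theta>0).
\]
For the last, distinguish the sites where $E_\pm\le\theta$ from the others. We insert these bounds, with $\theta$ small, into \eqref{identity}, \eqref{crude} and \eqref{source}. This gives
\[
\dot Y_\alpha\le-\gamma\eps^3Y_\alpha+C\eps^3N^2+C\big(\eps^3N+\eps^{9/2}\iota\big)Y_\alpha^{1/2}\le-\tfrac12\gamma\eps^3Y_\alpha+CD .
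\]
Because $\lambda_\alpha<b$, we have $(\omega+\sigma)(x)\lesssim e^{\lambda_\alpha x}$, and hence $F\lesssim Y_++Y_-$. If $C_1$ is a large constant, Proposition \ref{prop:main} therefore shows that $Y=Y_++Y_-+C_1F$ satisfies
\[
\dot Y\le-\gamma\eps^3Y+C\eps^6\delta^2e^{-2\mu\eps t}.
\]
Integration gives \eqref{stab2}.
\end{proof}

\appendix
\section{The Wave Profile for Small $\eps$}

We run the fixed point argument of \cite{FP1} in a weighted space. Stronger estimates of this kind appear in \cite{HW,Mi2}. We need only first derivatives.

\begin{proof}[Proof of Lemma \ref{lem:profile}]
The sequence $u_{c,\tau}$ equals $r_c(j-\tau)$ on $\Z$ and $\tilde r_c(j-\tau)$ on $\Z+\frac12$, for a second profile $\tilde r_c$. Let $A$ denote averaging over a centered interval of length one. Integrating \eqref{wave} once gives
\[
c\,r_c=A\tilde r_c,\qquad c\,\tilde r_c=AV'(r_c).
\]
With $r_c(\xi)=h^2\phi(h\xi)$, these reduce to $\phi=Pg(\phi)$. Here $g(y)=h^{-4}(V'(h^2y)-h^2y)$, and $P$ is the Fourier multiplier with symbol $c^2p(k)-h^2$, where
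\[
p(k)=\frac{h^2}{c^2-\sinc^2(hk/2)} .
\]
At $h=0$ we set $g(y)=y^2/2$ and $p(k)=p_0(k):=12/(\beta+k^2)$. The equation is then solved by $\phi=\frac\beta4Q(\sqrt\beta\,x)$, whose derivative in $\beta$ at $\beta=1$ is $\Lambda/4$.

We claim that $p-p_0=\mathcal O(h^2)$ on the strip $|\mathrm{Im}\,k|\le b'$, uniformly for $\beta$ near $1$. On this strip $|\beta+k^2|\ge\gamma(1+|k|^2)$. Fix a small $\theta>0$. Where $|hk|\le\theta$, Taylor expansion gives $p=p_0\big(1+\mathcal O(h^2(1+|k|^2))\big)$. Where $|hk|\ge\theta$, $|\sinc(hk/2)|$ is bounded by a constant less than $1$ for small $h$, so both $p$ and $p_0$ are $\mathcal O(h^2)$. This proves the claim. Since $\partial_\beta p=-cp^2/12$, the derivative in $\beta$ converges uniformly as well.

Let $X$ be the space of even functions $\phi$ with $e^{b'x}\phi\in H^2(\R)$. Its norm controls $\sup e^{b'|x|}(|\phi|+|\phi'|)$. An even symbol which is analytic and bounded on the strip acts on $X$ with norm at most its supremum. So $P$ and $\partial_\beta P$ are norm continuous in $(h,\beta)$, including at $h=0$. By (H1), $g(0)=g'(0)=0$ and $g\to y^2/2$ in $C^3$ on compact sets. Hence $\phi\mapsto g(\phi)$ is $C^1$ on $X$, and it and its derivative depend continuously on $h\ge0$.

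At $(h,\beta,\phi)=(0,1,Q/4)$ the linearization of $\phi-Pg(\phi)$ is $1-3(1-\partial_x^2)^{-1}Q$, a compact perturbation of the identity on $X$. An element of its kernel is a decaying solution of $w''=w-3Qw$, and so is a multiple of the odd function $Q'$. The linearization is therefore invertible on $X$.

The implicit function theorem now gives a solution $\phi\in X$ which is $C^1$ in $\beta$, and for which $(\phi,\partial_\beta\phi)\to(Q/4,\Lambda/4)$ in $X\times X$ as $(h,\beta)\to(0,1)$. The same argument gives local uniqueness among the even functions in $H^1$, so this solution is the profile of \cite{FP1}.

Since $\partial_c=24h^{-2}\partial_\beta$, the asserted estimates hold at integer sites. At the other sites they follow from $\tilde r_c=c^{-1}AV'(r_c)$, because $Q$, $Q'$ and $\Lambda$ vary by $\mathcal O(h)e^{-b'|x|}$ over an interval of length $h$. Finally, $H(u_{c,\tau})$ is independent of $\tau$ by conservation of energy, and
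\[
\partial_cH(u_{c,\tau})=\la\cV'(u_{c,\tau}),\partial_cu_{c,\tau}\ra=3h\int Q\Lambda\,dx+o(h)=6h+o(h).\qedhere
\]
\end{proof}

\end{document}
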